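# When Is Choice Markovian? Axioms, Local Search, and Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Markov chain choice model, a customer moves at random from product to product until she finds one that is available or gives up. We determine which choice probabilities this model can generate. Among regular choice rules in which every withdrawal of a product loses some sales, the model is characterized by path independence of diversion ratios. It is also the only model in this class for which adding or dropping one product at a time solves the assortment problem at all prices, and the only one whose sales polytope has the minimum number of facets. We extend the axiomatization to arbitrary choice rules and obtain a polynomial-time test for complete data. With incomplete data, testing the model is complete for the existential theory of the reals, even if no observed menu omits more than three products.

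*Keywords*: Markov chain choice, random choice, diversion ratio, assortment optimization, local search

*JEL*: D01, D11, C61

## 1 Introduction

A seller who withdraws a product needs to know where its customers will go. The Markov chain choice model of Blanchet, Gallego, and Goyal (2016) is a standard answer in revenue management. A customer arrives looking for some product. If it is unavailable, she moves to another according to fixed transition probabilities, and she continues until she reaches an available product or leaves. The model contains multinomial logit and allows rich patterns of substitution, yet optimal assortments remain easy to compute.

The empirical content of the model is less well understood. Logit, nested logit, and random utility each have a characterization in terms of observed choices. For the Markov chain model, the literature offers examples that fit and examples that do not, but to our knowledge no necessary and sufficient conditions. This paper provides them. It also shows that two well-known computational advantages of the model characterize it.

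An example illustrates the connection. A store has three products $a,b,c$ and 100 customers. Each product sells 24 units when all three are offered, 32 when two are offered, and $s$ when it is offered alone. The first two numbers say that a third of the customers of a withdrawn product move to each rival. A Markov chain with these transitions predicts $s=48$.

Suppose that the manager adds or drops one product at a time, and stops when no such change raises revenue. If $s=54$ and prices are $(20,11,11)$, she can get stuck at the full menu. It earns 1008 and every pair earns at most 992, but $a$ alone earns 1080. If $s=42$ and prices are $(20,8,9)$, she can get stuck at $\{a,b\}$. It earns 896 and its neighbors earn 888, 840, and 336, but $\{a,c\}$ earns 928. A departure from the Markov prediction in either direction defeats her procedure. We show that this holds with any number of products and for any departure, however small.

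Section 3 defines the model. Section 4 characterizes it among *leaky* rules, those in which withdrawing a product always loses some sales. There are two axioms.

- Axiom 1 is regularity. Withdrawing a product does not hurt the other products and does not raise total sales.
- Axiom 2 is path independence. Customers displaced onto a product substitute away from it in the same proportions as all its other customers.

The same section proves our main result, Theorem 2. For a regular and leaky rule on $n$ products, three properties are equivalent: the rule is Markov; every locally optimal assortment is optimal, at all nonnegative prices; and the polytope of attainable sales has exactly $2n$ facets.

Section 5 develops two extensions. The first characterizes the model among all random choice rules, with no positivity or leakiness assumption. The second shows that testing the model on an arbitrary list of menus is as hard as solving systems of real polynomial equations. Section 6 determines which nested logit models are Markov, and Section 7 concludes. Proofs are in the Appendix.

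### 1.1 Related Literature

An early version of the model appears in Zhang and Cooper (2005). Blanchet, Gallego, and Goyal (2016) calibrate it from the full menu and the menus that omit one product, and solve its assortment problem. Feldman and Topaloglu (2017) describe its attainable sales by a compact linear program, in the spirit of Gallego, Ratliff, and Shebalov (2015). Désir, Goyal, Segev, and Ye (2020) and Gallego and Lu (2021) give procedures that build an optimal assortment one product at a time. Jagabathula (2014) proposes local search for general choice models. That Markov rules have the two properties in Theorem 2 is thus known in substance, and our proof of that direction uses the policy improvement argument of Howard (1960) and the balance equations of Feldman and Topaloglu. Our contribution is the two converses.

Several papers locate the model among others. Berbeglia (2016) shows that every Markov rule is a random utility rule. Li and Udwani (2022) show that nested logit is not Markov in general, and Proposition 3 below gives the exact boundary. Akchen, Cakiroglu, Caro, and Feldman (2026, Appendix G.3) derive the restriction for three symmetric products that yields $s=48$ above, and use it to show that a particular logit mixture is not Markov.

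The closest paper on identification is Gupta and Hsu (2020). Assuming that the data come from a Markov chain, they express its hitting probabilities as ratios of choice probabilities and recover the transitions from linear equations. We use both ideas, and ask when the assumption itself is true. These ratios are the diversion ratios of antitrust analysis (Conlon and Mortimer, 2021). Şimşek and Topaloglu (2018) estimate the model from arbitrary menus by expectation maximization. Theorem 4 identifies an obstacle to solving that estimation problem exactly.

More broadly, the paper belongs to the axiomatic study of random choice, which includes characterizations of logit (Luce, 1959), random utility (Falmagne, 1978), and nested logit (Kovach and Tserenjigmid, 2022). The models of Ragain and Ugander (2016) and Valkanova (2024) also use Markov chains, but their chains move among the available alternatives. Here the chain moves through unavailable products and stops at the first available one.

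## 2 Preliminaries

Let $X$ be a set of $n\ge2$ products. A *menu* is a subset of $X$, possibly empty. We abbreviate $A\cup\{x\}$ to $Ax$ and $A\setminus\{x\}$ to $A\setminus x$. The unit vectors of $\mathbb R^X$ are $e_x$, and $|q|$ is the sum of the coordinates of $q$. In matrix products, probabilities and quantities are rows and prices are columns.

A *random choice rule* $\rho$ assigns to each menu $A$ a *sales vector* $\rho(A)\in\mathbb R^X_+$ that vanishes outside $A$ and satisfies $|\rho(A)|\le1$. Its coordinate $\rho(x|A)$ is the probability that $x$ is bought. Total sales are $S(A)=|\rho(A)|$. With probability $1-S(A)$, the customer buys nothing.

The rule is *leaky* if $S(A)<S(B)$ whenever $A\subsetneq B$. For example, a random utility rule is leaky if every ranking of the products and the no-purchase option has positive probability.

## 3 Markov Chain Choice

A *chain* is a pair $(\lambda,P)$. The arrival vector $\lambda\in\mathbb R^X_+$ satisfies $|\lambda|\le1$. The transition matrix $P$ is nonnegative, has zero diagonal, and has rows $P_x$ with $|P_x|\le1$. Excluding self-transitions loses no generality, since they only delay the customer.

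The customer starts at $x$ with probability $\lambda_x$. At an available product, she buys it. At an unavailable product $x$, she moves to $y$ with probability $P_{xy}$ and leaves with probability $1-|P_x|$. If she never reaches an available product, she buys nothing.

Let $h(z|x,A)$ be the probability that a customer who starts at $x$ buys $z$ from menu $A$. Let $h(x,A)$ be the vector of these probabilities.

**Definition 1.** A random choice rule $\rho$ is *Markov* if there is a chain $(\lambda,P)$ such that $\rho(A)=\sum_x\lambda_xh(x,A)$ for every menu $A$. The chain is then said to *represent* $\rho$.

## 4 Axioms and Representation Theorems

### 4.1 Reformulation

We first restate the model in terms of observable substitution. Fix any rule $\rho$. For $x\notin A$ with $\rho(x|Ax)>0$, the *diversion ratio* from $x$ to $z\in A$ is

$$\delta(z|x,A)=\frac{\rho(z|A)-\rho(z|Ax)}{\rho(x|Ax)}.$$

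This is the share of the customers of $x$ that $z$ gains when $x$ is withdrawn. Let $\delta(x,A)$ be the vector of these ratios, with zeros outside $A$. For $x\in A$, set $\delta(x,A)=e_x$. Whenever $\delta(x,A)$ is defined,

$$\rho(A)=\rho(Ax)+\rho(x|Ax)\big(\delta(x,A)-e_x\big).\tag{1}$$

The next observation is in Gupta and Hsu (2020).

**Proposition 1.** *If $(\lambda,P)$ represents $\rho$, then for every menu $A$ and $x\notin A$,*

$$\rho(A)=\rho(Ax)+\rho(x|Ax)\big(h(x,A)-e_x\big).\tag{2}$$

*In particular, $\delta(x,A)=h(x,A)$ whenever the former is defined.*

### 4.2 Characterization

**Axiom 1 (Regularity).** If $x\in A\subseteq B$, then $\rho(x|A)\ge\rho(x|B)$ and $S(A)\le S(B)$.

For a regular and leaky rule and $x\notin A$, we have $\rho(x|Ax)\ge S(Ax)-S(A)>0$. All diversion ratios are therefore defined and nonnegative, and (1) gives $|\delta(x,A)|<1$.

**Axiom 2 (Path Independence).** For every menu $A$, distinct $x,y\notin A$, and $z\in A$,

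$$\delta(z|x,A)=\delta(z|x,Ay)+\delta(y|x,Ay)\,\delta(z|y,A).$$

Customers displaced from $x$ reach $z$ in two ways. Some would buy $z$ even if $y$ were available. The others would buy $y$ and must substitute again. Axiom 2 says that this second group behaves like the customers of $y$ as a whole, so that having been displaced from $x$ carries no further information.

**Theorem 1.** *A leaky rule is Markov if and only if it satisfies Axioms 1 and 2. The chain that represents it is unique.*

**Identification of the parameters.** By Proposition 1, the chain must be

$$\lambda=\rho(X),\qquad P_x=\delta(x,X\setminus x).\tag{3}$$

This is the calibration of Blanchet, Gallego, and Goyal (2016). Theorem 1 says when its predictions are correct on every menu.

Path independence also has a geometric form, which is often easier to check.

**Proposition 2.** *A regular and leaky rule satisfies Axiom 2 if and only if, for every $A$ and distinct $x,y\notin A$, the points $\rho(A)$, $\rho(Ax)$, $\rho(Ay)$, and $\rho(Axy)$ lie in a common two-dimensional plane.*

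### 4.3 Characterization by the Seller's Problem

At prices $r\in\mathbb R^X_+$, menu $A$ earns $R(A)=\rho(A)\cdot r$. As usual in assortment optimization, $r_x$ is the seller's return from a sale of $x$, and $\rho$ is held fixed as $r$ varies. A menu is *optimal* if it maximizes $R$. It is *locally optimal* if adding or dropping a single product does not raise $R$.

The *sales polytope* $Q$ is the convex hull of the vectors $\rho(A)$. It contains the expected sales that the seller can obtain by randomizing over menus, and is the feasible set of sales-based linear programs in revenue management.

For a regular and leaky rule, $Q$ has at least $2n$ facets. It contains $0$ and a positive multiple of each $e_x$, so it has dimension $n$ and each coordinate hyperplane defines a facet. The point $\rho(X)$ uniquely maximizes total sales and has positive coordinates, so it is a vertex that lies on at least $n$ other facets.

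**Theorem 2.** *For a regular and leaky rule $\rho$, the following are equivalent.*

*(i) The rule is Markov.*

*(ii) For every $r\in\mathbb R^X_+$, every locally optimal menu is optimal.*

*(iii) The sales polytope has exactly $2n$ facets.*

The theorem does not assume random utility or any parametric form. Within the class of regular and leaky rules, every proper generalization of the Markov chain model loses both (ii) and (iii).

**Proof sketch of Theorem 2.** We describe the step from (ii) to (i). By setting some prices to zero, we reduce to checking Axiom 2 when $X=Axy$. Calibrate a chain by (3). For $z\in A$, price each product at the probability that the chain goes from it to $z$. The full menu is locally optimal at these prices, and the chain predicts that $A$ earns exactly as much.

If $A$ earns more, (ii) fails at once. If it earns less, we construct prices at which $Ay$ is locally optimal and $Ax$ is better. These are the two failures in the introductory example. So $A$ earns the predicted amount for every $z\in A$, and these equations determine $\rho(A)$.

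**The role of leakiness.** Some such assumption is needed in Theorem 2. Suppose that customers always buy from a nonempty menu, and that withdrawing a product strictly helps each remaining one. A menu with unequal prices is improved by dropping its cheapest product. A menu with a common price below the maximum is improved by adding a most expensive product. Hence (ii) holds for every such rule. For $n\ge4$, these rules need not be Markov: perturb uniform choice slightly on one two-product menu, which leaves (3) unchanged.

## 5 Extensions

### 5.1 Arbitrary Choice Rules

When some products sell only after others are withdrawn, (3) no longer determines the chain. Imposing Axiom 2 wherever its terms are defined is then insufficient.

**Example 1.** Let $X=\{u,v,x,z\}$. The rule is symmetric in $u$ and $v$, and withdrawing $z$ leaves all other sales unchanged. The remaining data are as follows.

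| Menu | $u$ | $v$ | $x$ | $z$ |
|---|---|---|---|---|
| $X$ or $\{u,v,z\}$ | 1/2 | 1/2 | 0 | 0 |
| $\{v,x,z\}$ | 0 | 1/2 | 1/4 | 1/4 |
| $\{v,z\}$ | 0 | 2/3 | 0 | 1/4 |
| $\{x,z\}$ | 0 | 0 | 1/2 | 1/2 |
| $\{z\}$ | 0 | 0 | 0 | 3/4 |

Direct computation shows that this rule is regular and satisfies Axiom 2 wherever its terms are defined. But $\delta(z|x,\{v,z\})=0$ and $\delta(z|u,\{v,z\})=1/2$, so a representing chain must have $P_{xu}=0$. By symmetry $P_{xv}=0$. This contradicts $\delta(v|x,\{v,z\})=2/3$. ∎

We therefore compare the diversion of a product across all menus at once. Call $p\in\mathbb R^X_+$, with $p_x=0$ and $|p|\le1$, a *substitution profile* for $x$ if the following holds. Whenever $x\notin A$ and $\delta(x,A)$ is defined, $\delta(y,A)$ is defined for each $y$ with $p_y>0$, and

$$\delta(x,A)=\sum_{y:\,p_y>0}p_y\,\delta(y,A).\tag{4}$$

The substitution profiles form a polytope $\Pi_x$ that is determined by the data.

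**Axiom 3 (Mixture Consistency).** For every $x$, the set $\Pi_x$ is nonempty.

In words, the customers displaced from $x$ behave in every menu like one fixed mixture of the customers of other products and customers who leave.

Call a nonempty set $K\subseteq X$ a *trap* if $\sum_{y\in K}p_y=1$ for all $x\in K$ and all $p\in\Pi_x$.

**Axiom 4 (No Escape).** If $K$ is a trap and $A\cap K=\emptyset$, then $\rho(z|A)=\rho(z|A\cup K)$ for all $z\in A$.

If customers are revealed to substitute only within $K$, then withdrawing all of $K$ cannot benefit other products.

**Theorem 3.** *A random choice rule is Markov if and only if it satisfies Axioms 1, 3, and 4. Given rational sales vectors for all menus, one can decide this, and find a representing chain when one exists, in time polynomial in the size of the data.*

### 5.2 Limited Data

A *data set* is a list of menus, each with a rational sales vector. It is *consistent* if some Markov rule on $X$ agrees with it.

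If the list includes $X$ and every $X\setminus x$, and all products sell in $X$, consistency is easy to decide. One computes the chain from (3) and checks its predictions. For general lists, no comparable test is to be expected.

Recall that $\exists\mathbb R$ is the class of problems that reduce in polynomial time to deciding whether a system of polynomial equations and inequalities with integer coefficients has a real solution. It contains NP.

**Theorem 4.** *Deciding whether a data set is consistent is $\exists\mathbb R$-complete. This remains true if the full menu is observed, each product sells $1/n$ in it, and no observed menu omits more than three products.*

In particular, the problem is NP-hard. A model attains the unrestricted maximum of the likelihood exactly when it matches the observed frequencies. Deciding whether a Markov chain attains that maximum is therefore equally hard.

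## 6 Application: Nested Logit

Partition $X$ into nests $X_1,\dots,X_m$. Fix weights $v_x>0$ and parameters $\beta_k\in(0,1]$, and let $V_k(A)=\sum_{x\in A\cap X_k}v_x$. The nested logit rule is

$$\rho(x|A)=\frac{v_x\,V_k(A)^{\beta_k-1}}{1+\sum_lV_l(A)^{\beta_l}}\qquad\text{for }x\in A\cap X_k.$$

It is regular and leaky.

**Proposition 3.** *A nested logit rule is Markov if and only if every nest with $\beta_k<1$ contains at most two products.*

Thus nests of two products can be represented exactly, however close the products are as substitutes. If a nest with $\beta_k<1$ has three or more products, Theorem 2 shows that there are prices at which adding and dropping single products can stop at a suboptimal assortment.

## 7 Conclusion

We have characterized the choice rules generated by Markov chain substitution. Among regular and leaky rules, the model is equivalent to path independence of diversion, to the exactness of local search, and to the smallest possible description of attainable sales by linear inequalities. Complete data can be tested by linear programming, while incomplete data can encode arbitrary real polynomial systems.

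These results concern exact choice probabilities. A natural next step is to bound the revenue lost by local search in terms of the size of the violations of path independence. Another is to develop statistical tests based on the four-menu restrictions of Proposition 2.

## Appendix

**Proof of Proposition 1.** Couple the customer's walks under menus $A$ and $Ax$. They agree until her first visit to $Ax$. If that visit is to $A$, or never occurs, the outcomes agree. Otherwise it is to $x$, which has probability $\rho(x|Ax)$. She then buys $x$ from $Ax$, while by the strong Markov property her purchase from $A$ is distributed as $h(x,A)$. ∎

We use three lemmas. Call a nonempty set $K$ *closed* for $P$ if $\sum_{y\in K}P_{xy}=1$ for every $x\in K$.

**Lemma 1.** *Fix $P$ and sets $A\subseteq L\subseteq X$ such that $x\in L\setminus A$ and $P_{xy}>0$ imply $y\in L$. Suppose that $f:L\to\mathbb R^X$ satisfies $f(x)=e_x$ on $A$ and $f(x)=\sum_{y\in L}P_{xy}f(y)$ on $L\setminus A$, and vanishes on every closed subset of $L\setminus A$. Then $f(x)=h(x,A)$ on $L$.*

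*Proof.* The function $h(\cdot,A)$ has the same three properties. Let $u$ be a coordinate of $f-h(\cdot,A)$ or of its negative, and suppose that its maximum $\mu$ on $L$ is positive. Every maximizer $x$ lies in $L\setminus A$ and satisfies

$$\mu=\sum_{y\in L}P_{xy}u(y)\le|P_x|\,\mu\le\mu.$$

Equality throughout shows that the maximizers form a closed set. But $u$ vanishes on such a set, a contradiction. ∎

**Lemma 2.** *Let $\rho$ be regular and let $(\lambda,P)$ be a chain with $\lambda=\rho(X)$. If $\delta(x,A)=h(x,A)$ whenever the former is defined, then the chain represents $\rho$.*

*Proof.* Let $\hat\rho$ be the rule of the chain. We show $\rho(A)=\hat\rho(A)$ by downward induction on $A$, starting from $X$. Take $x\notin A$, so that $\rho(Ax)=\hat\rho(Ax)$.

If $\rho(x|Ax)>0$, compare (1) and (2). If $\rho(x|Ax)=0$, regularity gives $\rho(A)\ge\rho(Ax)$ coordinatewise and $S(A)\le S(Ax)$. Hence $\rho(A)=\rho(Ax)$, and (2) gives $\hat\rho(A)=\hat\rho(Ax)$. ∎

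**Lemma 3.** *Suppose that $(\lambda,P)$ represents $\rho$ and that $|P_x|<1$ for all $x$. For each menu $A$, the equation*

$$q=\lambda-N(I-P)\tag{5}$$

*has exactly one solution $(q,N)$ with $q$ vanishing outside $A$ and $N$ vanishing on $A$. It has $q=\rho(A)$ and $N\ge0$.*

*Proof.* Let $U=X\setminus A$. The coordinates of (5) in $U$ read $N_U(I-P_{UU})=\lambda_U$. Their unique solution is $N_U=\sum_{k\ge0}\lambda_UP_{UU}^k$, the vector of expected visits to unavailable products. The coordinates in $A$ then give $q_A=\lambda_A+N_UP_{UA}$, which are the purchase probabilities. ∎

We denote this solution by $(\rho(A),N(A))$, and write $G=(I-P)^{-1}$.

**Proof of Theorem 1.** *(Necessity)* Axiom 1 follows from (2), since $h(x,A)\ge0$ and $|h(x,A)|\le1$. Applying (2) to a customer who starts at $x$, with $y$ as the withdrawn product, gives

$$h(z|x,A)=h(z|x,Ay)+h(y|x,Ay)\,h(z|y,A).$$

Since $\delta=h$, this is Axiom 2.

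*(Sufficiency)* Let $D_A$ be the matrix with rows $\delta(x,A)$. For $y\notin A$, we have $D_A=D_{Ay}D_A$. This is trivial in the rows indexed by $Ay$ and is Axiom 2 in the others.

We claim that $D_BD_A=D_A$ whenever $A\subseteq B$. The case $A=B$ holds because each $\delta(x,A)$ vanishes outside $A$. Otherwise take $y\in B\setminus A$. By induction on the size of $B\setminus A$,

$$D_BD_A=D_BD_{Ay}D_A=D_{Ay}D_A=D_A.$$

Define $(\lambda,P)$ by (3). For $x\notin A$, row $x$ of the claim with $B=X\setminus x$ says that $\delta(x,A)=\sum_yP_{xy}\delta(y,A)$. All row sums of $P$ are below one, so no set is closed. Lemma 1 with $L=X$ gives $\delta=h$, and Lemma 2 completes the proof. Uniqueness follows from (3). ∎

**Proof of Proposition 2.** Fix $A,x,y$ and let $B=Axy$. Put

$$a=\rho(x|B),\quad b=\rho(y|B),\quad p=\delta(y|x,Ay),\quad q=\delta(x|y,Ax).$$

Then $a,b>0$ and $pq<1$. Also $\rho(x|Ax)=a+bq$ and $\rho(y|Ay)=b+ap$.

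Let $W$ be the span of $\rho(Ay)-\rho(B)$ and $\rho(Ax)-\rho(B)$. The $(x,y)$-coordinates of these vectors are $a(-1,p)$ and $b(q,-1)$, which are linearly independent. So $W$ has dimension two, and $0$ is its only element that vanishes at both $x$ and $y$.

Consider

$$\eta=\delta(x,A)-\delta(x,Ay)-p\big(\delta(y,A)-e_y\big).$$

Axiom 2 holds at $(A,x,y)$ if and only if $\eta=0$. Since $\eta$ vanishes outside $A$, this is equivalent to $\eta\in W$. By (1),

$$\eta=\frac{\rho(A)-\rho(Ax)}{a+bq}-\frac{\rho(Ay)-\rho(B)}{a}-p\,\frac{\rho(A)-\rho(Ay)}{b+ap}.$$

Modulo $W$, this equals

$$\frac{b(1-pq)}{(a+bq)(b+ap)}\big(\rho(A)-\rho(B)\big).$$

The coefficient is positive. Hence $\eta\in W$ if and only if $\rho(A)-\rho(B)\in W$, which is the stated condition. ∎

**Proof of Theorem 2.** For any regular and leaky rule, the chain (3) has $\lambda_x>0$ and $|P_x|<1$ for all $x$. By (1),

$$\rho(X\setminus x)=\lambda-\lambda_xe_x(I-P),\qquad R(X\setminus x)=R(X)-\lambda_x\big((I-P)r\big)_x.\tag{6}$$

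Let $\hat\rho$ be the rule of this chain. By (2), it is regular and leaky, and it agrees with $\rho$ on $X$ and on each $X\setminus x$.

*(i) implies (ii).* Let $A$ be locally optimal and put $V_x=h(x,A)\cdot r$. Then $R(A)=\lambda\cdot V$. We show that $V\ge r$ and $V\ge PV$.

If $x\notin A$, then $V_x=(PV)_x$. By (2),

$$0\le R(A)-R(Ax)=\rho(x|Ax)(V_x-r_x),$$

so $V_x\ge r_x$.

If $x\in A$, then $V_x=r_x$. Put $c=h(x,A\setminus x)\cdot r$. Dropping $x$ does not help, so (2) gives $c\le r_x$. Let $\theta=\sum_yP_{xy}h(x|y,A)\le1$. Conditioning on the first visit to $A$ after leaving $x$ gives $c=(PV)_x+\theta(c-r_x)$. Hence

$$(PV)_x-V_x=(1-\theta)(c-r_x)\le0.$$

For any menu $C$, Lemma 3 now yields

$$R(C)\le\rho(C)\cdot V=\lambda\cdot V-N(C)(I-P)V\le R(A).$$

*(ii) implies (i).* By Theorem 1, it suffices to verify Axiom 2 at a given $(A,x,y)$. The restriction of $\rho$ to subsets of $Axy$ inherits (ii). Indeed, extend any prices by zero outside $Axy$. By regularity, adding a product of price zero cannot raise revenue, so a local optimum of the restricted problem is a local optimum of the full problem. We may therefore assume $X=Axy$.

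The rules $\rho$ and $\hat\rho$ agree on $X$, $Ax$, and $Ay$. Since $\hat\rho$ satisfies Axiom 2, it remains to show that they agree on $A$.

*Step 1.* For $z\in A$, define prices $g^z$ by $g^z_w=h(z|w,\{z\})$, computed in the chain (3). Then $0\le g^z\le1$ and $g^z_z=1$. The vector $(I-P)g^z$ vanishes outside $z$ and is positive at $z$. By (6), $X$ is locally optimal at these prices, and $Ax$ and $Ay$ earn the same as $X$. By (ii),

$$\rho(C)\cdot g^z\le\lambda\cdot g^z\qquad\text{for every menu }C.\tag{7}$$

*Step 2.* We claim that (7) holds with equality for $C=A$ and all $z\in A$. Suppose not. Let $r^0=\sum_{z\in A}g^z$, and write $R^0$ for revenue at these prices. Then

$$R^0(A)<R^0(Ay)=R^0(X).$$

For $w\in A$, put $C=Ay\setminus w$. By (1) and $|\delta(w,C)|<1$,

$$\rho(C)\cdot g^w=\lambda\cdot g^w+\rho(w|Ay)\big(\delta(w,C)\cdot g^w-1\big)<\lambda\cdot g^w.$$

Adding (7) for the other elements of $A$ gives $R^0(C)<R^0(Ay)$. Thus every deletion from $Ay$ strictly lowers $R^0$.

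Since $R^0(A)<R^0(Ay)$, regularity forces $r^0_y>0$. The vector $(I-P)r^0$ vanishes at $x$ and $y$, so $r^0_x\ge P_{xy}r^0_y$. For $0<\varepsilon\le r^0_y$, the prices

$$r=r^0-\varepsilon(e_y+P_{xy}e_x)$$

are therefore nonnegative. They satisfy

$$\big((I-P)r\big)_x=0,\qquad\big((I-P)r\big)_y=-\varepsilon(1-P_{yx}P_{xy})<0.$$

By (6), $R(Ay)=R(X)<R(Ax)$. For small $\varepsilon$, every deletion from $Ay$ still lowers revenue. So $Ay$ is locally optimal but not optimal, which contradicts (ii).

*Step 3.* Let $E=\rho(A)-\hat\rho(A)$. For $z\in A$, Lemma 3 gives $\hat\rho(A)\cdot g^z=\lambda\cdot g^z$, because $N(A)$ vanishes at $z$. By Step 2, $E\cdot g^z=0$.

Each $g^z$ is a positive multiple of column $z$ of $G$, so $u=EG$ vanishes on $A$. Also $u(I-P)=E$ vanishes on $U=X\setminus A$. Hence $u_U(I-P_{UU})=0$, which gives $u=0$ and $E=0$.

*(i) implies (iii).* Let $F$ be the set of nonnegative solutions $(q,N)$ of (5). It is bounded, since $|q|+\sum_xN_x(1-|P_x|)=|\lambda|$.

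A vertex of $F$ has at most $n$ positive coordinates. Since $q_x+N_x\ge\lambda_x>0$, exactly one of $q_x$ and $N_x$ is positive for each $x$. By Lemma 3, the vertex is $(\rho(A),N(A))$, where $A$ is the support of $q$. Conversely, each such pair is the only point of a face of $F$, and so is a vertex.

The projection $(q,N)\mapsto q$ is injective on $F$, because $N=(\lambda-q)G$. Hence

$$Q=\{q:\ q\ge0,\ (\lambda-q)G\ge0\},\tag{8}$$

and every $\rho(A)$ is a vertex of $Q$. This description has $2n$ inequalities, and Section 4.3 showed that $Q$ has at least $2n$ facets.

*(iii) implies (i).* We first show that $\rho(X)$ and $\rho(X\setminus x)$ span an edge of $Q$. Price $x$ at $|P_x|$ and every other product at one. Then

$$R(A)=S(A)-(1-|P_x|)\,\rho(x|A),$$

and $R(X)=R(X\setminus x)$ by (6). If $x\in A\ne X$, then $S(A)<S(X)$ and $\rho(x|A)\ge\lambda_x$, so $R(A)<R(X)$. If $A\subsetneq X\setminus x$, then $R(A)=S(A)<S(X\setminus x)=R(X)$. So $X$ and $X\setminus x$ are the only optimal menus, as required.

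If $Q$ has $2n$ facets, its $n$ non-coordinate facets all pass through $\lambda$. Thus $Q$ is the intersection of $\mathbb R^X_+$ with a simplicial cone with apex $\lambda$. The $n$ extreme rays of this cone run along the edges of $Q$ at $\lambda$. By the preceding paragraph and (6), their directions are the rows of $-(I-P)$.

It follows that $Q$ is given by (8), so it is also the sales polytope of $\hat\rho$. Each $\hat\rho(A)$ is then a vertex of $Q$ and equals $\rho(C)$ for some menu $C$. These vectors have supports $A$ and $C$, so $C=A$. Hence $\rho=\hat\rho$. ∎

**Proof of Theorem 3.** *(Necessity)* Let $(\lambda,P)$ represent $\rho$. Axiom 1 follows from (2).

Suppose that $x\notin A$, $\rho(x|Ax)>0$, and $P_{xy}>0$ for some $y\notin A$. With positive probability, the customer reaches $x$ before $A$ and then moves to $y$. Hence $\rho(y|Ay)>0$, and $\delta(y,A)$ is defined. Proposition 1 and the identity $h(x,A)=\sum_yP_{xy}h(y,A)$ now show that $P_x\in\Pi_x$. This proves Axiom 3.

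It follows that every trap $K$ is closed for $P$. A customer who enters $K$ never reaches a menu $A$ disjoint from it, so offering $K$ does not affect sales in $A$. This proves Axiom 4.

*(Sufficiency)* Put $\lambda=\rho(X)$. For each $x$, maximize over $\Pi_x$ each of the $n+1$ functions $p\mapsto p_y$, for $y\in X$, and $p\mapsto1-|p|$. Let $P_x$ be the average of the chosen maximizers. Then $P_x\in\Pi_x$. If one of these functions vanishes at $P_x$, it vanishes on all of $\Pi_x$. Hence every set that is closed for $P$ is a trap.

Fix $A$, and let $L$ be the set of $x$ for which $\delta(x,A)$ is defined. We apply Lemma 1 to $f(x)=\delta(x,A)$. The condition on $L$ and the equation on $L\setminus A$ hold because $P_x\in\Pi_x$. If $K\subseteq L\setminus A$ is closed, then for $x\in K$ and $z\in A$, Axioms 1 and 4 give

$$\rho(z|A)\ge\rho(z|Ax)\ge\rho(z|A\cup K)=\rho(z|A).$$

So $f$ vanishes on $K$. By Lemma 1, $\delta=h$ wherever $\delta$ is defined. By Lemma 2, the chain represents $\rho$.

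*(The test)* The construction solves $n(n+1)$ linear programs of size polynomial in the data. If some $\Pi_x$ is empty, reject. Otherwise compute the rule of the constructed chain, using one linear system for each menu, and compare it with $\rho$. We have shown that the two agree whenever $\rho$ is Markov. ∎

**Proof of Theorem 4.** *(Membership)* Introduce variables for a chain $(\lambda,P)$. For each observed menu $A$ with sales $q$, introduce binary variables describing a set $U\subseteq X\setminus A$, and a vector $N\ge0$ indexed by $U$. Require that $P_{xy}=0$ for $x\notin A\cup U$ and $y\in A\cup U$, and that

$$N=\lambda_U+NP_{UU},\qquad q_A=\lambda_A+NP_{UA}.$$

These conditions form an existential formula of polynomial size.

A chain that fits the data satisfies them. Take $U$ to be the unavailable products from which $A$ can be reached, and $N$ their expected numbers of visits, which are finite.

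Conversely, suppose that they hold. Iterating the first equation shows that the vector of expected visits $N^0=\sum_{k\ge0}\lambda_UP_{UU}^k$ is at most $N$. The difference $D=N-N^0\ge0$ satisfies $D=DP_{UU}$. Summing coordinates shows that $\sum_{y\in U}P_{xy}=1$ whenever $D_x>0$. So $DP_{UA}=0$, and $q_A=\lambda_A+N^0P_{UA}$ are the sales of the chain.

*(Hardness)* Abrahamsen, Adamaszek, and Miltzow (2022) prove that the following problem, ETR-INV, is $\exists\mathbb R$-complete. Given equations of the forms

$$\xi_u=1,\qquad\xi_u+\xi_v=\xi_z,\qquad\xi_u\xi_v=1,$$

decide whether they have a solution with every variable in $[1/2,2]$. We may assume $u\ne v$ in each addition, since two inversions produce a copy of a variable.

We construct a data set in which each product sells $1/n$ in the full menu. This forces $\lambda_x=1/n$. We write $M\mapsto\gamma$ for the observation that each $y\notin M$ sells $(1+\gamma_y)/n$ in menu $X\setminus M$. For a chain, it means that

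$$\sum_{x\in M}h(x,X\setminus M)=\gamma.$$

In particular,

$$x\in M,\quad y\notin M,\quad\gamma_y=0\qquad\Longrightarrow\qquad P_{xy}=0.\tag{9}$$

Create one product $w$. For each variable $\xi_u$, create products $u,\bar u,u',\bar u'$ and observations

$$\{u,\bar u\}\mapsto e_w,\qquad\{u,u'\}\mapsto e_w,\qquad\{\bar u,\bar u'\}\mapsto\tfrac34e_w.$$

For an equation $\xi_u=1$, add $\{u\}\mapsto\frac12e_w$. For an equation $\xi_u+\xi_v=\xi_z$, add $\{u,v,\bar z\}\mapsto e_w$. For an equation $\xi_u\xi_v=1$, create four new products $k,k',m,m'$ and add

$$\{k,k'\}\mapsto e_w+e_{\bar v},\qquad\{m,m'\}\mapsto e_{\bar v},$$

$$\{k,m,u\}\mapsto e_w+e_{\bar v},\qquad\{k,v,\bar v\}\mapsto\tfrac74e_w.$$

The data set has polynomial size, and each menu omits at most three products.

Suppose that a chain fits these data. By (9), the three observations for $\xi_u$ imply that $u$ and $\bar u$ can move only to $w$. Put $t_u=P_{uw}$. The first observation gives $P_{\bar uw}=1-t_u$, and the third gives $t_u\ge1/4$. So $\xi_u=2t_u$ lies in $[1/2,2]$.

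The observation for $\xi_u=1$ gives $t_u=1/2$. The observation for an addition gives $t_u+t_v+1-t_z=1$. Both types of equation therefore hold.

For an inversion, (9) implies that $k$ can move only to $w$ or $\bar v$, and that $m$ can move only to $\bar v$. The first observation has $|\gamma|=2$, so $P_{kw}+P_{k\bar v}=1$. The $w$-coordinate of the third gives $P_{kw}=1-t_u$. The fourth then gives

$$\tfrac74=(1-t_u)+t_u(1-t_v)+t_v+(1-t_v)=2-t_ut_v.$$

Hence $\xi_u\xi_v=4t_ut_v=1$.

Conversely, given a solution $\xi$, put $t_u=\xi_u/2$ and $P_w=0$. For each variable, set

$$P_u=t_ue_w,\qquad P_{\bar u}=P_{u'}=(1-t_u)e_w,\qquad P_{\bar u'}=(t_u-\tfrac14)e_w.$$

For each inversion, set

$$P_k=(1-t_u)e_w+t_ue_{\bar v},\qquad P_{k'}=t_ue_w+(1-t_u)e_{\bar v},$$

$$P_m=(1-t_u)e_{\bar v},\qquad P_{m'}=t_ue_{\bar v}.$$

Substitution shows that this chain fits every observation. ∎

**Proof of Proposition 3.** We apply Theorem 1 and Proposition 2. Four sales vectors lie in a plane if and only if the corresponding vectors $(\rho(C),1-S(C))$ are linearly dependent. Positive rescaling preserves linear dependence. We may therefore replace these vectors by $(q(C),1)$, where $q_x(C)=v_xV_k(C)^{\beta_k-1}$ for $x\in C\cap X_k$, and $q_x(C)=0$ for $x\notin C$.

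Suppose that every nest with $\beta_k<1$ has at most two products, and fix $A,x,y$. If $x$ and $y$ lie in different nests, or in one nest with $\beta_k=1$, then

$$q(A)+q(Axy)=q(Ax)+q(Ay).$$

Otherwise $\{x,y\}$ is a nest, and the four vectors $q(C)$ agree outside the coordinates $x$ and $y$. In both cases they lie in a plane, so the rule is Markov.

Now suppose that a nest with parameter $\beta<1$ contains distinct products $x,y,z$, and take $A=\{z\}$. For $C\in\{A,Ax,Ay,Axy\}$, the vector $(q(C),1)$ is a positive multiple of

$$\Big(\sum_{w\in C}v_we_w,\ \Big(\sum_{w\in C}v_w\Big)^{1-\beta}\Big).$$

The coordinates $x,y,z$ force any linear relation among these four vectors to have coefficients proportional to $(1,-1,-1,1)$. A nontrivial relation would then require

$$v_z^{1-\beta}+(v_z+v_x+v_y)^{1-\beta}=(v_z+v_x)^{1-\beta}+(v_z+v_y)^{1-\beta}.$$

This fails because $t\mapsto t^{1-\beta}$ is strictly concave. So the rule is not Markov. ∎
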